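\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
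\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Vector-valued degenerate principal series]{Vector-valued degenerate principal series on non-unital symmetric $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a symmetric $R$-space for which $P$ is not conjugate to its opposite. M\"ollers and Schwarz determined the structure of the representations of $G$ induced from spherical characters of $P$. We allow an arbitrary irreducible finite-dimensional representation of $P$. The induced representation is shown to be multiplicity free, with a unique irreducible submodule and a unique irreducible quotient. We list its composition factors in terms of noncrossing sets of orthogonal roots, decide when it is irreducible, and classify the unitarizable factors.
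\end{abstract}

\maketitle

\section*{Introduction}

A symmetric $R$-space is a flag manifold $X=G/P$ of a connected simple real Lie group for which $P=LN$ has abelian nilradical $N$. It is called non-unital if $P$ is not conjugate to its opposite $\overline P$, and only this case is considered here. An irreducible finite-dimensional representation $F$ of $P$ defines a homogeneous vector bundle over $X$, and we write $I(F)$ for the Harish-Chandra module of its $K$-finite sections. Densities, the irreducible summands of the differential forms, and all terms of Bernstein--Gelfand--Gelfand sequences are of this kind. We ask:
\begin{enumerate}[(1)]
\item For which $F$ is $I(F)$ irreducible?
\item What are its composition factors, and which are submodules or quotients?
\item Which composition factors are unitarizable?
\end{enumerate}

M\"ollers and Schwarz \cite{MS14} settled these questions when $F$ is a spherical character. Their method relies on the $K$-types having multiplicity one, which fails for general $F$.

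In this paper we answer the three questions for every $F$ and every non-unital $X$. If $F$ is not integral, then $I(F)$ is irreducible (Proposition~\ref{prop:nonintegral}). For integral $F$ the results are as follows.
\begin{itemize}
\item $I(F)$ is multiplicity free. Its composition factors correspond to noncrossing sets of orthogonal roots that satisfy one explicit condition, and we determine all isomorphisms among them (Theorem~\ref{thm:factors}).
\item $I(F)$ has exactly one irreducible submodule and one irreducible quotient, and both are identified (Theorem~\ref{thm:socle}).
\item Irreducibility is decided by a closed criterion (Theorem~\ref{thm:irreducible}).
\end{itemize}
The unitarizable factors are classified in Theorems~\ref{thm:unitaryA}, \ref{thm:unitaryDE} and \ref{thm:unitaryEIV}. For the split and complex groups of types $D$ and $E_6$ there are none beyond the unitary principal series and the small representations of \cite{MS14}. For $E_{6(-26)}$ and $\SL(2r+1,\HH)$ there is an additional infinite family of cohomologically induced modules. We do not determine the full lattice of submodules of $I(F)$.

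The idea is to move each composition factor, by translation functors, to a singular infinitesimal character at which it becomes spherical. Its multiplicity can then be read off from the Cartan--Helgason theorem. A count of $K_\CC$-orbits shows that no factor is missed.

Several cases were known before. Line bundles were treated by Howe--Lee \cite{HL99} and Gourevitch \cite{Gou} for $\GL(n,\RR)$ and $\GL(n,\CC)$; see also Lee \cite{Lee07} for $\GL(n,\HH)$ and Johnson \cite{Joh90} for the split orthogonal groups. For $\SL(n,\CC)$ the functor of Chan--Wong \cite{CW} relates $I(F)$ to products of two $p$-adic ladder representations, which were studied by Lapid--M\'inguez \cite{LM16} and Gurevich \cite{Gur}. We claim no novelty for that group. For any single group the multiplicities can in principle be computed by the Kazhdan--Lusztig--Vogan algorithm, but we know of no earlier closed description for the other groups.

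The sets of orthogonal roots and the reduction to smaller root systems are modelled on work of Lascoux--Sch\"utzenberger \cite{LS81} and Enright--Shelton \cite{ES87} on highest weight modules. Our moves are the operations of Kazhdan--Lusztig \cite{KL79} and Vogan \cite{Vog79}. The study of unitarity by restriction to $\overline P$ goes back to the theory of rank of Howe \cite{How82} and Li \cite{Li89}; see also \cite{DS99,MS17}.

\section{Preliminaries}

\subsection{Groups and root data}

The non-unital spaces are listed in Table~\ref{tb:groups}; see \cite{MS14}. We call $G$ \emph{real} if it is split or non-split in the sense of the table.

We take $G$ to be the group of real points of a simply connected algebraic group. Nothing is lost by this. The only proper covers are the double covers of the split groups. Their kernel lies in a root subgroup of $L$ covering $\SL(2,\RR)$, so it acts trivially on every $F$.

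\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c|c|l}
type & $\Delta$ & $\omega$ & $R$ & $c$ & $G$ (split, complex, non-split)\\ \hline
A & $A_{a+b-1}$, $a<b$ & $\omega_a$ & $a$ & $1$ & $\SL(a+b,\RR)$, $\SL(a+b,\CC)$, $\SL(\frac{a+b}2,\HH)$\\
D & $D_{2R+1}$, $R\geq2$ & $\omega_{2R+1}$ & $R$ & $2$ & $\Spin(2R+1,2R+1)$, $\Spin(4R+2,\CC)$\\
E & $E_6$ & $\omega_1$ & $2$ & $3$ & $E_{6(6)}$, $E_6(\CC)$, $E_{6(-26)}$
\end{tabular}
\medskip
\caption{The non-unital spaces. Over $\HH$, both $a$ and $b$ are even.}\label{tb:groups}
\end{table}

Here $\Delta$ is the absolute root system, with $(\alpha,\alpha)=2$, simple roots $\Pi$ in Bourbaki's numbering, Weyl group $W$ and Coxeter number $h$. The roots of $\fl$ and $\fn$ are those with $(\omega,\alpha)=0$ and $(\omega,\alpha)=1$, and $\alpha_0$ is the simple root in $\fn$. The half sum of the roots of $\fn$ is $\rho_P=\frac h2\omega$. The grading element $Z_0\in\fl$ acts by $1$ on $\fn$. We fix a maximal compact subgroup $K$ such that $M=K\cap L$ is maximal compact in $L$. Roots of $E_6$ are sometimes written as strings of coefficients.

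If $G$ is complex, then $\fg_\CC$ has two simple factors. Weights and sets of roots are then pairs, and every construction is applied to each factor.

\subsection{Noncrossing sets}\label{sec:noncrossing}

For a set $\Omega$ of mutually orthogonal positive roots put $\Delta_\Omega=\Delta\cap\Omega^\perp$, and let $\Pi_\Omega$ be the base of $\Delta_\Omega^+=\Delta_\Omega\cap\Delta^+$. We call $\Omega$ \emph{noncrossing} if it can be ordered as $\beta_1,\dots,\beta_t$ with
\[
\beta_i\in\Pi_{\{\beta_1,\dots,\beta_{i-1}\}}\qquad(1\le i\le t).
\]
A simple root stays simple in every subsystem that contains it. Hence every orthogonal set has a largest noncrossing subset, and an ordering of a noncrossing subset of $\Omega$ can be continued to one of $\Omega$.

A weight $x\in W\omega$ takes only the values $0,\pm1$ on roots. We say that $x$ \emph{orients} $\Omega$ if $(x,\beta)\neq0$ for all $\beta\in\Omega$. Then $t=|\Omega|\le R$, and the restriction $x_\Omega$ of $x$ to $\Delta_\Omega$ is called the \emph{reduced weight}. It vanishes exactly when $t=R$. For noncrossing $\Omega$ it has the following form.
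\begin{itemize}
\item[(A)] The weight $x$ is a word with $a$ letters $\sA$ (the coordinates equal to $1$) and $b$ letters $\sB$. The set $\Omega$ is a family of disjoint arcs above the word, each joining an $\sA$ to a $\sB$, with no free letter under an arc. The free letters form the word $x_\Omega$.
\item[(D)] Here $x=\frac12(\pm1,\dots,\pm1)$, and $\Omega$ involves $2t$ coordinates. The other coordinates form a half-spin weight of $D_{2k+1}$, $k=R-t$. Their signs, read from last to first, are denoted $\sigma_0\sigma_1\cdots\sigma_{2k}$.
\item[(E)] For $t=1$, $x_\Omega$ is one of the six weights of the standard representation of $A_5$.
\end{itemize}
In each case $x_\Omega$ determines $x$ up to reflections in the roots of $\Omega$, and the possible $x_\Omega$ form one orbit of the Weyl group of $\Delta_\Omega$. For $t<R$ they live on one irreducible component, which is again non-unital. So the non-trivial diagram automorphism of that component does not preserve the orbit. The dominant and the antidominant reduced weight are each non-zero on a single root of $\Pi_\Omega$, and these two roots differ. We call these two weights \emph{extreme}.

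Let $\alpha\in\Omega\cap\Pi$ and let $\beta\in\Pi$ be adjacent to $\alpha$. The element $w=s_\alpha s_\beta$ maps $\alpha$ to $\beta$ and $\Delta^+_{\{\alpha\}}$ onto $\Delta^+_{\{\beta\}}$. Thus $w\Omega$ is noncrossing if $\Omega$ is, and $w\Delta_\Omega^+=\Delta_{w\Omega}^+$. We call $w$ a \emph{move} of $\Omega$. Its inverse is a move of $w\Omega$.

\begin{lemma}\label{lem:moves}
Let $\Omega$ be noncrossing and orientable.
\begin{enumerate}[(1)]
\item If $\gamma\in\Pi_\Omega$ and $\Omega\cup\{\gamma\}$ is orientable, then a sequence of moves of $\Omega$ takes $\gamma$ into $\Pi$.
\item Every orientable noncrossing set of the same size is obtained from $\Omega$ by moves.
\end{enumerate}
\end{lemma}

Let $x$ orient a noncrossing set $\Omega$ of size $t$, and let $\eps\in\ZZ/2$. For real $G$ we call $\Omega$ \emph{balanced} for $(x,\eps)$ if
\begin{equation}\label{eq:balanced}
(\eps+ct)\,x+\sum_{\alpha\in\Delta_\Omega^+,\ (x,\alpha)<0}\alpha
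\end{equation}
has even inner product with every root of $\Delta_\Omega$. For complex $G$ we call $\Omega=(\Omega_1,\Omega_2)$ balanced if $|\Omega_1|=|\Omega_2|$ and some isomorphism $\Delta^+_{\Omega_1}\to\Delta^+_{\Omega_2}$ identifies the two reduced weights. Both notions are invariant under moves. Sets of size $R$ are always balanced.

\begin{lemma}\label{lem:explicit}
Let $G$ be real and $t<R$. Then $\Omega$ is balanced if and only if the following holds.
\begin{itemize}
\item[(A)] The word $x_\Omega$ changes letter only after positions congruent to $a+\eps$ modulo $2$.
\item[(D)] $\eps=0$ and $\sigma_{2i-1}=\sigma_{2i}$ for $1\le i\le k$.
\item[(E)] For $t=1$: $\eps=1$ and $x_\Omega$ is extreme. For $t=0$: either $\eps=0$ and $x\in\{\omega_1,\,\omega_6-\omega_1,\,-\omega_6\}$, or $\eps=1$ and $x\in\{\omega_5-\omega_2,\,\omega_3-\omega_5,\,\omega_2-\omega_3\}$.
\end{itemize}
\end{lemma}

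Both lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Degenerate principal series and translation functors}

\subsection{Degenerate principal series}

Induction is not normalized. Let $F_\Lambda$ be the irreducible algebraic representation of $L$ with highest weight $\Lambda$. Every $F$ is dual to the product of some $F_\Lambda$ with a character. This character is $|\omega|^z\sgn(\omega)^\eps$ for real $G$, and $\omega^z\bar\omega^{z'}$ with $z-z'\in\ZZ$ for complex $G$. We call $F$ \emph{integral} if $z\in\ZZ$. The sign character is non-trivial only for split $G$, and \emph{we put $\eps=0$ for all other groups}. Infinitesimal characters are labelled so that $I(F_\Lambda^*)$ has infinitesimal character $\Lambda+\rho$.

Let $I_0(z)$ be the spherical series, induced from $|\omega|^z$ or $\omega^z\bar\omega^z$. The parameter $\nu$ of \cite{MS14} is $\frac12(z-\frac h2)$ for split $G$ and $z-\frac h2$ otherwise. We use three results from \cite[Sections 3 and 4]{MS14}.
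\begin{enumerate}[(S1)]
\item $I_0(z)$ is irreducible for $z\notin\ZZ$.
\item For real $z\le h/2$, every non-zero submodule of $I_0(z)$ contains the $K$-fixed vector.
\item For split or complex $G$ of type D or E, the irreducible submodule of $I_0(tc)$ is unitarizable for $0\le t<R$.
\end{enumerate}

\begin{proposition}\label{prop:nonintegral}
If $F$ is not integral, then $I(F)$ is irreducible.
\end{proposition}

\begin{proof}
The integral roots are those of $\fl$, and the parameter is regular and dominant for them. Translation between two such parameters is an equivalence of categories, and it takes $I(F)$ to the module induced from the translate of $F$. After adding $\eps$ to $z$, we can translate $F$ to a spherical character. Now apply (S1).
\end{proof}

Let $\lambda$ be a dominant integral weight, possibly singular, and let $\Omega_\lambda$ be the set of simple roots orthogonal to $\lambda$. For $x\in W\omega$ let $w_x$ be the shortest element with $w_xx=\omega$. If no root is orthogonal to both $\lambda$ and $x$, then $\Omega_\lambda$ is an orthogonal set oriented by $x$, and we put
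\[
I(\lambda,x,\eps)=I\big((F_{w_x\lambda-\rho}\otimes\sgn^\eps)^*\big).
\]
Otherwise we put $I(\lambda,x,\eps)=0$. Every integral $I(F)$ is of this form, with $x$ unique up to the stabilizer $W_\lambda$. When $\eps$ is fixed we abbreviate $I(x)=I(\rho,x,\eps)$.

\subsection{Translation functors}

Let $T^\lambda$ be the translation functor from $\rho$ to $\lambda$, and let $T_\lambda$ be its two-sided adjoint. Let $\theta_\alpha$, $\alpha\in\Pi$, be the wall-crossing functors. For an irreducible $\pi$ with infinitesimal character $\rho$ put $D(\pi)=\{\alpha\in\Pi:\theta_\alpha\pi\neq0\}$. The following facts are standard \cite[Chapter 7]{Vog81}.
\begin{enumerate}[(T1)]
\item $T^\lambda\pi\ne0$ if and only if $\Omega_\lambda\subseteq D(\pi)$. The functor $T^\lambda$ maps these $\pi$ bijectively to the irreducible modules with infinitesimal character $\lambda$.
\item The operators $s_\alpha=\theta_\alpha-1$ define an action of $W$ on the Grothendieck group. If $\alpha\in D(\pi)$, then $\pi$ embeds in $\theta_\alpha\pi$ and occurs there twice, and $\theta_\alpha$ kills the other factors. A module $\theta_\alpha V$ has no non-zero submodule killed by $\theta_\alpha$.
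\end{enumerate}
The identity $I(F)\otimes V\cong I(F\otimes V)$ and Brauer's formula give:
\begin{enumerate}[(T1)]
\setcounter{enumi}{2}
\item $T^\lambda I(x)=I(\lambda,x,\eps)$, and if this is non-zero, then $T_\lambda I(\lambda,x,\eps)$ is filtered by the $I(y)$ with $y\in W_\lambda x$. Moreover $w[I(x)]=\pm[I(wx)]$, and $s_\beta[I(x)]=-[I(x)]$ for every root $\beta\perp x$.
\end{enumerate}
In this filtration, submodules correspond to larger eigenvalues of $Z_0$ on the inducing representation. So for $\alpha\in\Pi$ with $(x,\alpha)=-1$ we have an exact sequence
\begin{equation}\label{eq:wall}
0\to I(x)\to\theta_\alpha I(x)\to I(s_\alpha x)\to0.
\end{equation}

\subsection{The orthogonal set of a composition factor}

Let $\cA$ be the set of composition factors of all $I(\rho,x,\eps)$. In type A we also include the factors for the parabolic subgroups of type $(a',a+b-a')$ with $a'<a$. The span of $\cA$ is stable under $W$. Let $(\delta_\pi)_{\pi\in\cA}$ be the dual basis, and put
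\[
m_\pi(x,\eps)=\delta_\pi\big(I(\rho,x,\eps)\big),\qquad
\Phi(\pi)=\{\beta\in\Delta^+:s_\beta\delta_\pi=\delta_\pi\}.
\]

\begin{lemma}\label{lem:transport}
Let $\pi\in\cA$.
\begin{enumerate}[(1)]
\item $\Phi(\pi)$ is an orthogonal set with $\Phi(\pi)\cap\Pi=D(\pi)$. It is oriented by every $x$ with $m_\pi(x,\eps)\ne0$.
\item Let $\alpha\in D(\pi)$, let $\beta\in\Pi$ be adjacent to $\alpha$, and put $w=s_\alpha s_\beta$. There is $\pi'\in\cA$ with $\delta_{\pi'}=-w\delta_\pi$. It satisfies
\[
\Phi(\pi')=w\Phi(\pi),\qquad m_{\pi'}(wx,\eps)=m_\pi(x,\eps),\qquad \theta_\beta\theta_\alpha\pi\cong\theta_\beta\pi'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement on $D(\pi)$ follows from (T2), and the one on orientation from (T3). If $\Phi(\pi)$ contained two non-orthogonal roots, it would contain all three positive roots of a subsystem $A_2$. Every $x$ is orthogonal to one of these, so $m_\pi$ would vanish.

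(2) The sum of the six elements of $\langle s_\alpha,s_\beta\rangle$ equals both $\theta_\alpha\theta_\beta\theta_\alpha-\theta_\alpha$ and $\theta_\beta\theta_\alpha\theta_\beta-\theta_\beta$. By (1), every member of $\cA$ is killed by $\theta_\alpha$ or by $\theta_\beta$. So this sum acts by zero. Since $\delta_\pi\theta_\alpha=2\delta_\pi$, we obtain
\[
\delta_\pi\theta_\beta\theta_\alpha=\delta_\pi,\qquad
\delta_\pi(1+s_\beta+s_\beta s_\alpha)=0 .
\]
The functional $\delta_\pi\theta_\beta$ is a non-negative integral combination of functionals $\delta_{\pi'}$ with $\beta\in D(\pi')$. Each of these satisfies $\delta_{\pi'}\theta_\alpha\theta_\beta=\delta_{\pi'}$, so $\delta_{\pi'}\theta_\alpha$ is again such a combination and is non-zero. The first identity now forces $\delta_\pi\theta_\beta=\delta_{\pi'}$ for a single $\pi'$, and $\delta_{\pi'}\theta_\alpha=\delta_\pi$.

The second identity gives $\delta_{\pi'}=-w\delta_\pi$. This implies the formula for $\Phi$. It also implies the formula for $m$, by (T3) and positivity. Finally, by the symmetry between $\pi$ and $\pi'$, the module $\pi'$ is the only factor of $\theta_\alpha\pi$ not killed by $\theta_\beta$, and it occurs once.
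\end{proof}

Let $\Omega(\pi)$ be the largest noncrossing subset of $\Phi(\pi)$. It contains $D(\pi)$, and $\Omega(\pi')=w\Omega(\pi)$ in the situation above. By Lemma~\ref{lem:moves}, the number of $\pi\in\cA$ for which $\Omega(\pi)$ is a given orientable noncrossing set depends only on its size $t$. We call this number $d_t$. For complex $G$ the index $t$ is a pair.

\begin{lemma}\label{lem:count}
We have $\sum_td_t\le d$, where $d$ is given by
\[
\begin{array}{c|c|c|c|c|c|c}
G&\SL(a+b,\RR)&\text{split D}&E_{6(6)}&\SL(\frac{a+b}2,\HH)&E_{6(-26)}&\text{complex}\\\hline
d&2a+1&R+2&4&a/2+1&2&R+1
\end{array}
\]
\end{lemma}

\begin{proof}
For each $t$ take the noncrossing set of size $t$ oriented by $\omega$. It contains no simple root other than $\alpha_0$. Hence $\sum d_t$ is at most the number of irreducible modules with infinitesimal character $\rho$ and $D(\pi)\subseteq\{\alpha_0\}$. By localization \cite{BB81}, these correspond to pairs consisting of a $K_\CC$-orbit on $X_\CC=G_\CC/P_\CC$ and an irreducible representation of the component group of its stabilizer. We count such pairs.

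For complex $G$ there are $R+1$ orbits by the Bruhat decomposition. Their stabilizers are intersections of two parabolic subgroups, hence connected.

For real $G$ of type A, the orbits on the Grassmannian are classified by the dimension $k\le a$ of the radical of the restricted bilinear form. In the orthogonal case the stabilizer has two components for $k<a$ and one for $k=a$. In the symplectic case $k$ is even and all stabilizers are connected.

For split type D put $n=2R+1$. The maximal isotropic subspaces of $\CC^n\oplus\CC^n$ in one family are classified by the dimension $k\le R$ of their intersection with the first summand. The stabilizer in $\SO_n\times\SO_n$ is connected, with reductive part $\GL_k\times\GL_k\times\SO_{n-2k}$. Its preimage in $\Spin_n\times\Spin_n$ is connected for $k>0$ and has two components for $k=0$.

For $E_{6(-26)}$ the two orbits are $F_4/\Spin_9$ and the closed orbit.

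For $E_{6(6)}$, the variety $X_\CC$ lies in the projective space of traceless self-adjoint operators $A$ on the symplectic space $\CC^8$. The open orbit contains the line fixed by $\Sp_4\times\Sp_4$, which is spanned by $\operatorname{diag}(1_4,-1_4)$. So $A^2$ is scalar on all of $X_\CC$. The lines with $A^2\neq0$ form one orbit, whose stabilizer has two components. If $A^2=0$, then $A$ is given by an isotropic subspace of dimension $2$ or $4$ with a symplectic form. This gives at most two further orbits, with connected stabilizers.
\end{proof}

\subsection{Spherical vectors}

By the Cartan--Helgason theorem \cite[Chapter V]{Hel84}, the module induced from $(F_\Lambda\otimes\sgn^\eps)^*$ has at most one line of $K$-fixed vectors. It has one exactly in the following cases.
\begin{itemize}
\item $G$ is split and $\Lambda+\eps\omega$ is even on all roots.
\item $G$ is non-split and $\Lambda$ is orthogonal to the black roots of the Satake diagram.
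\item $G$ is complex and the two components of $\Lambda$ agree.
\end{itemize}

We define \emph{test weights} $\mu$, each with a sign $\eps_\mu$. For $0\le t\le R$, with $t$ even if $G$ is non-split, let $\mu_t$ be the dominant conjugate of $\rho-tc\,\omega$. Its sign is $tc$. For split $G$ there are further test weights $\mu'_t$, with sign $tc+1$.
\begin{itemize}
\item In type A, the entries of $\mu_t$ run through consecutive integers, with $t$ doubled values following $u=a-t$ single values. For $1\le t\le a$ let $\mu_t'$ be the weight of the same shape with $u=a-t+1$.
\item In types D and E there is only $\mu'_R$, the dominant conjugate of $\rho-(Rc+1)\omega$.
\end{itemize}
In every case the number of test weights is the number $d$ of Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:test}
Let $\mu=\mu_t$ or $\mu_t'$. Then $|\Omega_\mu|=t$. Let $x$ orient $\Omega_\mu$.
\begin{enumerate}[(1)]
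\item $I(\mu,x,\eps)$ is spherical if and only if $\Omega_\mu$ is balanced for $(x,\eps)$ and, in case $G$ is split and $t\ge1$, also $\eps\equiv\eps_\mu$. The spherical composition factor depends only on $\mu$.
\item If $x_{\Omega_\mu}$ is dominant, then $I(\mu_t,x,tc)=I_0(tc)$.
\item In type A with $t\geq1$, the spherical module with infinitesimal character $\mu$ occurs for the parabolic of type $(t,a+b-t)$. For split $G$ it occurs there for exactly one $\eps$, which differs for $\mu_t$ and $\mu_t'$.
\end{enumerate}
\end{lemma}

This is also proved in Appendix~\ref{sec:appendix}.

\section{Composition factors and reducibility}

Fix a non-zero module $I(\lambda,x,\eps)$. A noncrossing set is called \emph{admissible} if it contains $\Omega_\lambda$, is oriented by $x$, and is balanced for $(x,\eps)$.

\subsection{Composition factors}

\begin{theorem}\label{thm:factors}
There are irreducible modules $\pi(\lambda,\Omega,\eps)$, independent of $x$, such that
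\[
[I(\lambda,x,\eps)]=\sum_{\Omega\textup{ admissible}}[\pi(\lambda,\Omega,\eps)].
\]
Different triples $(\lambda,\Omega,\eps)$ give inequivalent modules, except that $\pi(\lambda,\emptyset,\eps)$ is the finite-dimensional module with infinitesimal character $\lambda$ for either $\eps$.
\end{theorem}

\begin{proof}
By (T1) and (T3) we may assume $\lambda=\rho$, provided we show that the factor labelled by $\Omega$ has $\Omega(\pi)=\Omega$.

Let $\mu$ be a test weight and $t=|\Omega_\mu|$. By (T1), the spherical module of Lemma~\ref{lem:test} is $T^\mu\pi_\mu$ for some $\pi_\mu\in\cA$ with $\Omega_\mu\subseteq D(\pi_\mu)$, and
\begin{equation}\label{eq:mult}
m_{\pi_\mu}(x,\eps)=\dim I(\mu,x,\eps)^K.
\end{equation}
We claim that $\Omega(\pi_\mu)=\Omega_\mu$. This is clear for $t=R$, and for $t=0$, where $\pi_\mu$ is trivial. In type A it follows from Lemma~\ref{lem:test}(3), which gives $|\Omega(\pi_\mu)|\le t$. In the remaining cases \eqref{eq:mult} equals $1$ for both extreme reduced weights, with $\eps=\eps_\mu$. No root of $\Pi_{\Omega_\mu}$ is oriented by both, so none lies in $\Phi(\pi_\mu)$. This proves the claim.

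Moves carry $\pi_\mu$ to a module whose set is any prescribed orientable noncrossing $\Omega$ of size $t$. The modules obtained from $\mu_t$ and $\mu_t'$ are inequivalent, since they occur for different values of $\eps$. Hence $\sum d_t\ge d$. By Lemma~\ref{lem:count}, we have found every member of $\cA$ exactly once.

Let $\pi(\rho,\Omega,\eps)$ be the module obtained from the test weight of size $|\Omega|$, chosen with sign $\eps$ if $G$ is split and $\Omega\ne\emptyset$. If there is no such test weight, then $\Omega$ is never balanced, by Lemma~\ref{lem:explicit} or by definition. The multiplicities now follow from \eqref{eq:mult}, Lemma~\ref{lem:test}(1) and Lemma~\ref{lem:transport}, because being balanced is invariant under moves.
\end{proof}

\subsection{Submodules and quotients}

Start with $\Omega=\Omega_\lambda$, and adjoin roots $\gamma\in\Pi_\Omega$ with $(x,\gamma)=-1$ as long as possible. Any two such roots are orthogonal, so the result $\Omega^-$ does not depend on the order. Define $\Omega^+$ in the same way with $(x,\gamma)=1$. The reduced weights for $\Omega^-$ and $\Omega^+$ are dominant and antidominant, respectively. So the admissible sets containing $\Omega^-$ form a non-empty chain, and likewise for $\Omega^+$. Let $\Omega_{\rm sub}$ and $\Omega_{\rm quo}$ be the smallest members of these two chains.

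\begin{theorem}\label{thm:socle}
The only irreducible submodule of $I(\lambda,x,\eps)$ is $\pi(\lambda,\Omega_{\rm sub},\eps)$, and the only irreducible quotient is $\pi(\lambda,\Omega_{\rm quo},\eps)$.
\end{theorem}

\begin{proof}
Suppose that $T^\lambda\pi$ is an irreducible submodule. By adjunction and (T3), $\pi$ embeds in $I(y)$ for some $y\in W_\lambda x$, and we may assume $y=x$.

We first show that embeddings follow moves. Let $\Omega\subseteq\Omega(\pi)$ be noncrossing and let $w=s_\alpha s_\beta$ be a move of $\Omega$. Exactly one of $I(x)$ and $I(s_\alpha x)$ survives $\theta_\beta$, and therefore $\theta_\beta\theta_\alpha I(x)\cong\theta_\beta I(wx)$. By Lemma~\ref{lem:transport},
\[
\pi'\subseteq\theta_\beta\pi'\cong\theta_\beta\theta_\alpha\pi\subseteq\theta_\beta I(wx).
\]
So $\pi'$ embeds in $I(wx)$ or in $I(s_\beta wx)$. Both weights have the reduced weight $w(x_\Omega)$ with respect to $w\Omega$.

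Now let $\gamma\in\Pi_\Omega$ with $(x,\gamma)=-1$. We claim that $\gamma\in\Omega(\pi)$. By Lemma~\ref{lem:moves}(1) we may assume that $\gamma$ is simple. Then $\pi\subseteq I(x)\subseteq\theta_\gamma I(x)$ by \eqref{eq:wall}, so $\gamma\in D(\pi)$ by (T2). It follows that $\Omega(\pi)\supseteq\Omega^-$, and hence $\Omega(\pi)\supseteq\Omega_{\rm sub}$.

Put $t=|\Omega_{\rm sub}|$. If $t=R$, equality holds. Otherwise the reduced weight is dominant and non-zero, so for real $G$ condition \eqref{eq:balanced} gives $\eps\equiv tc$. Move $\Omega_{\rm sub}$ to $\Omega_{\mu_t}$ and apply $T^{\mu_t}$. By Lemma~\ref{lem:test}(2) we obtain an irreducible submodule of $I_0(tc)$, which is spherical by (S2). So $\pi$ is obtained from $\pi_{\mu_t}$ by moves, and $|\Omega(\pi)|=t$. Thus $\Omega(\pi)=\Omega_{\rm sub}$, and this factor occurs only once.

The contragredient of $I(\lambda,x,\eps)$ has the form $I(-w_0\lambda,w_0x,\eps')$, and $\Omega(\pi^\vee)=-w_0\Omega(\pi)$. This exchanges the roles of $\Omega^-$ and $\Omega^+$ and proves the statement on quotients.
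\end{proof}

\subsection{Reducibility}

Let $y=x_{\Omega_\lambda}$, and write $y=(y_1,y_2)$ if $G$ is complex. The zero weight counts as both dominant and antidominant.

\begin{theorem}\label{thm:irreducible}
The module $I(\lambda,x,\eps)$ is irreducible exactly in the following cases.
\begin{enumerate}[(1)]
\item $G$ is real of type A and $y=\sA^i\sB^j\sA^k$ with $i,k\le1$. Here $i=1$ is allowed only if $a+\eps$ is even, and $k=1$ only if $b+\eps$ is even.
\item $G$ is complex of type A and the cyclic word $y_1\bar y_2$ has at most two runs. Here $\bar y_2$ is $y_2$ read backwards with $\sA$ and $\sB$ exchanged.
\item $G$ is real of type D, and either $y=0$, or $\eps=1$ and $y$ is extreme.
\item $G$ is real of type E, and either $y=0$, or $|\Omega_\lambda|=1$, $\eps=0$ and $y$ is extreme.
\item $G$ is complex of type D or E, one of $y_1,y_2$ is dominant, and the other is antidominant.
\end{enumerate}
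\end{theorem}

\begin{proof}
Every noncrossing set oriented by $x$ extends to one of size $R$, and these maximal sets are balanced. So irreducibility requires that $\Omega_\lambda$ lie in only one maximal set.

\emph{Type A.} A cyclic word with equally many letters $\sA$ and $\sB$ has a unique noncrossing matching of $\sA$'s with $\sB$'s if and only if it has at most two runs. To see this, draw the word as a closed lattice path. If there are more runs, some level is crossed at least four times. Matching across the excursions above each level, or across those below it, then gives different results.

For complex $G$ the admissible sets are the matchings of $y_1\bar y_2$, which proves (2). For real $G$ the maximal sets are the matchings of $y\sA^{b-a}$. So we need $y=\sA^i\sB^j\sA^k$. The reduced words that can then occur are $\sA^u\sB^{b-a+u+v}\sA^v$ with $u\le i$ and $v\le k$. By Lemma~\ref{lem:explicit}, such a word is balanced if and only if both of the following hold: $u=0$ or $u\equiv a+\eps$; and $v=0$ or $v\equiv b+\eps$. This proves (1).

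\emph{Types D and E.} We show that the maximal set is unique only if $y$ is extreme. The converse is clear.

In type D the first two remaining positions can always be paired. So can two adjacent positions with different signs. Pairing $(0,1),(2,3),\dots$ gives one maximal set. If $y$ is not extreme, then $\sigma_j\neq\sigma_{j+1}$ for some $j\ge1$. If this happens for an odd $j$, starting with $(j,j+1)$ gives another maximal set. If it happens only for even $j$, we can pair $(j,j+1)$ and then $(j-1,j+2)$.

In type E with $|\Omega_\lambda|=1$, the claim is the one for type A. Let $\Omega_\lambda=\emptyset$. If $x$ is non-zero on two adjacent simple roots, these lie in different maximal sets. Otherwise $x$ appears in the list \eqref{eq:E6list}. Up to the symmetry $x\mapsto w_0x$, the non-extreme weights there are
\[
\omega_5-\omega_2,\qquad\omega_2-\omega_6,\qquad\omega_6-\omega_1,\qquad\omega_3-\omega_5.
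\]
Take $\beta=\alpha_5,\alpha_2,\alpha_1,\alpha_5$, respectively. Then $x_{\{\beta\}}$ is not extreme, since $x$ has opposite signs on two roots of $\Delta^+_{\{\beta\}}$. One is the other simple root oriented by $x$, and the second is $000111$, $011210$, $112210$, $000111$, respectively. So there are again two maximal sets.

If $y$ is extreme, the oriented noncrossing sets containing $\Omega_\lambda$ form a chain, and all their reduced weights are extreme of the same kind. Now (3) and (4) follow from Lemma~\ref{lem:explicit}, and (5) follows from the definition of balanced.
\end{proof}

\begin{remark}
For $x=\omega$ the admissible sets form a chain, as in the scalar case of \cite{MS14}. Other weights behave differently. For $\SL(2k+2,\RR)$ with $a=2$ and $k\geq2$, the module $I(\rho,\sA\sB^{2k}\sA,0)$ is irreducible. For $\SL(2a+1,\CC)$ with both components of $x$ equal to $\sB\sA\sB\cdots\sA\sB$, the length of $I(x)$ is the Catalan number $C_{2a+1}$.
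\end{remark}

\section{Unitarity}

We say that a module is \emph{unitarily induced} if it is obtained by normalized induction from an irreducible finite-dimensional unitary representation.

\subsection{The groups of type A}

\begin{theorem}\label{thm:unitaryA}
Let $G$ be of type A. A composition factor of some $I(F)$ is unitarizable if and only if it is one of the following:
\begin{enumerate}[(1)]
\item the trivial representation;
\item a module unitarily induced from a parabolic of type $(a',a+b-a')$ with $a'\le a$;
\item a Speh representation of $\SL(a+1,\HH)$, in the case $b=a+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
These modules are unitary. Conversely, a unitarizable factor occurs in the restriction of an irreducible unitary representation of the general linear group. By Vogan's classification \cite{Vog86,BR10}, the latter is induced from blocks of three kinds: finite-dimensional unitary representations, Speh representations, and complementary series built from two copies of one of these.

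Consider the Young diagram of the nilpotent orbit attached to the annihilator. Under induction, the columns of the blocks are put side by side \cite{BB99,GS}. For a factor of $I(F)$ the orbit lies in the closure of the Richardson orbit of $P$. So the diagram has at most two columns, and the second has length at most $a<b$.

A finite-dimensional block gives one column. A complementary series gives two equal columns or four columns. A Speh representation of $\GL(2m,\RR)$ or $\GL(m,\HH)$ is a module $A_\fq(\lambda)$ for which $\fu\cap\fp$ consists of the symmetric or skew-symmetric $m\times m$ matrices, respectively. All highest weights in Blattner's formula are dominant, so no cancellation occurs, and the associated variety is $K_\CC\cdot(\fu\cap\fp)$. The columns are therefore $(m,m)$, except over $\HH$ with $m$ odd, where they are $(m+1,m-1)$.

This leaves one or two finite-dimensional blocks, or a single quaternionic Speh block with $m-1\le a<m$. Modules induced from two finite-dimensional blocks remain irreducible on $G$. Over $\CC$ and $\HH$ this is automatic, and over $\RR$ it follows from Proposition~\ref{prop:nonintegral} and Theorem~\ref{thm:irreducible}.
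\end{proof}

\begin{remark}
The modules in (3) do occur. Let $m=a+1$. The group $\Sp_{2m}(\CC)$ has $a/2+1$ orbits on the Grassmannian of $m$-planes, all with connected stabilizers. So the irreducible modules with infinitesimal character $\rho$ and $D(\pi)\subseteq\{\alpha_m\}$ are the $\pi(\rho,\Omega,0)$ in which $\Omega$ is an even number of arcs nested about the middle. One of them is a Speh representation, and the other Speh representations lie in its coherent family.
\end{remark}

\subsection{Restriction to $\overline P$}\label{sec:restriction}

From now on $G$ is of type D or E. Let $\pi$ be a non-trivial unitarizable composition factor of some $I(F)$.

First, $\pi$ is a submodule of some $I(F)$. This is clear in the non-integral case. If $\pi=\pi(\lambda,\Omega,\eps)$, choose $x$ negative on $\Omega$ with $x_\Omega$ dominant. Then $\Omega$ is admissible by Lemma~\ref{lem:explicit}, and Theorem~\ref{thm:socle} applies.

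By Frobenius reciprocity, the algebraic dual $\pi^*$ contains a non-zero quotient of a generalized Verma module $\cM(\Lambda')$ induced from $\fl\oplus\fn$. Hence it contains a simple highest weight module $\cL=\cL(\Lambda)$. Applying Frobenius reciprocity again and using Theorem~\ref{thm:socle}, we obtain:
\begin{equation}\label{eq:socleLambda}
\begin{gathered}
\text{$\pi$ is the unique irreducible submodule of $I(F)$}\\
\text{for some $F$ whose dual has highest weight $\Lambda$.}
\end{gathered}
\end{equation}
Let $\cH$ be the Hilbert space of the contragredient of $\pi$. Since $\pi$ is irreducible, $\cL$ and $\cH^\infty$ have the same annihilator $J\subseteq\cU(\fg_\CC)$.

Put $\cS=\cU(\bar\fn_\CC)=\CC[\fn_\CC]$. The $L$-orbits in $i\fn\cong\widehat{\overline N}$ are classified by rank and form a chain \cite{Kan98}. Let $\cO$ be the largest orbit that carries spectral measure for $\overline N$ in $\cH$. Its complexification $\cO_\CC$ has some rank $t$ with $1\le t\le R$, and $J\cap\cS$ is the ideal of $\overline{\cO}_\CC$.

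Elements of $\fg$ act on any module as differential operators of order at most two over $\cS$. So they preserve supports and act on sections over open sets. It follows that $\cL$ is a finitely generated torsion-free module over $\CC[\overline\cO_\CC]$.

Fix $\psi\in\cO$, with stabilizer $S\subseteq L$, and let $E$ be the fibre of $\cL$ at $\psi$. It is a non-zero finite-dimensional $\fs$-module. Complete $\psi/i$ to an $\mathfrak{sl}_2$-triple with semisimple element $H\in\fl$, and put $Y=Z_0-\frac12H\in\fs$. Then $\fl_\CC=[\fl_\CC,\fl_\CC]+\fs_\CC$. The derived group of $L_\CC$ is transitive on $\cO_\CC$, and on each simple factor its stabilizer is connected and equal to
\[
(\Sp_{2t}\times\SL_{2R+1-2t})\ltimes U\quad\text{(type D)},\qquad
\SL_5\ltimes U\ \text{ or }\ \Spin_7\ltimes U\quad\text{(type E)};
\]
see \cite{Igu70} for type E. The Lie algebra of $U$ is the negative eigenspace of $\operatorname{ad}Y$ in $\fl_\CC$. The group $S_\CC$ is connected as well. The real algebra $\fs$ has a compact simple factor only for $E_{6(-26)}$.

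\begin{lemma}\label{lem:fibre}
All eigenvalues of $Y$ on $E$ have real part $\frac12\tr(Y|T^*_\psi\cO)$. The group $U$ and all non-compact simple factors of $\fs$ act trivially on $E$.
\end{lemma}

\begin{proof}
By Mackey's imprimitivity theorem, the part of $\cH$ over $\cO$ is the space of $L^2$-sections of the bundle with fibre $\tau\otimes|\det T^*_\psi\cO|^{1/2}$, where $\tau$ is a unitary representation of $S$. Smooth vectors give smooth sections with values in the smooth vectors of $\tau$ \cite{Pou72}. Let $E'$ be the $\fs$-module of their values at $\psi$.

We claim that $E$ and $E'$ have the same annihilator in $\cU(\fs_\CC)$. Let $u$ belong to the annihilator $\mathcal I$ of one of them. The ideal $\mathcal I$ is stable under $S_\CC$. So in each filtration degree its conjugates form an algebraic subbundle of the trivial bundle $\cO_\CC\times\cU_k(\fl_\CC)$. Since $\cO_\CC$ is open in its affine closure, this subbundle has a section
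\[
\xi\mapsto\sum_jf_j(\xi)u_j\qquad(f_j\in\cS,\ u_j\in\cU(\fl_\CC))
\]
with value $u$ at $\psi$, such that all $f_j$ vanish on the boundary of $\cO_\CC$.

The element $\tilde u=\sum f_ju_j\in\cU(\fg_\CC)$ acts fibrewise on both $\cL$ and $\cH^\infty$. On the module whose fibre is killed by $\mathcal I$, it acts by zero in every fibre over the orbit. It therefore kills that module. For $\cL$ this holds by torsion-freeness, and for $\cH^\infty$ because the $f_j$ vanish on the smaller orbits. Hence $\tilde u\in J$. So $\tilde u$ kills the other module too, and $u$ kills its fibre. This proves the claim.

For $T\in\fs$, the operator $T-\frac12\tr(T|T^*_\psi\cO)$ is skew-symmetric on $E'$ and has the same minimal polynomial there as on $E$. So it is semisimple on $E$ with imaginary eigenvalues. This gives the first assertion. The Lie algebra of $U$ lowers the eigenvalues of $Y$, so it acts by zero. A non-compact simple factor is generated by elements with real eigenvalues on $E$, so it also acts by zero.
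\end{proof}

Suppose that $F$ is not integral. Then $\cL=\cM(\Lambda)$, so $t=R$ and $E=F_\Lambda$. Since $Y$ is not central in $\fl$, Lemma~\ref{lem:fibre} forces $F$ to be a character. Moreover $\frac12\tr(Y|\bar\fn)=-\rho_P(Y)$, so $\pi=I(F)$ is unitarily induced. We may therefore assume below that $F$ is integral.

\subsection{The split and complex groups of types D and E}

\begin{theorem}\label{thm:unitaryDE}
Let $G$ be split or complex of type D or E. A composition factor of some $I(F)$ is unitarizable if and only if it is unitarily induced from a character of $P$, or is the irreducible submodule of $I_0(tc)$ for some $0\le t<R$.
\end{theorem}

\begin{proof}
These modules are unitary by (S3). For the converse we keep the notation of Section~\ref{sec:restriction}.

By Lemma~\ref{lem:fibre}, the stabilizer of $\psi$ in the derived group of $L_\CC$ acts trivially on $E$. So the bundle defined by $\cL$ on $\cO_\CC$ is equivariantly trivial for that group. The variety $\overline\cO_\CC$ is normal and its boundary has codimension at least two. Hence the sections of the bundle form the $\fg$-module $\CC[\overline\cO_\CC]\otimes E$, which contains $\cL$.

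On the constant sections $\fl$ acts by characters $\chi$, and all the values $\chi(Z_0)$ have the same real part. Non-constant functions lower the $Z_0$-weight, while $\fn$ raises it. So $\fn$ kills the constant sections. Consequently $\cL$ embeds in a quotient $\CC[\overline\cO_\CC]\otimes\chi$ of a scalar module $\cM(\chi)$.

Let $t<R$. Such a quotient exists only for $\chi=-tc\,\omega$, and it is then simple \cite{Wal79,FK90}. So $\Lambda=-tc\,\omega$. By \eqref{eq:socleLambda}, $\pi$ is the irreducible submodule of $I_0(tc)$ or, for split $G$, of the series with the other sign $\eps$. The latter series is irreducible by Theorem~\ref{thm:irreducible}, and its dual contains the free $\cS$-module $\cM(\Lambda)$. This would give $J\cap\cS=0$, contrary to $t<R$.

Let $t=R$. Then $\cL\subseteq\cM(\chi)$ and $\operatorname{Re}\chi(Z_0)=-\rho_P(Z_0)$. Let $I'$ be induced from a character whose dual has differential $\chi$. It is unitarily induced. It is also irreducible by Theorem~\ref{thm:irreducible}, because the reduced weight belonging to $\rho-z\omega$ is dominant for integers $z\le h/2$ and antidominant for integers $z\ge h/2$.

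The algebraic dual of $I'$ contains $\cM(\chi)$, and hence $\cL$. So for a suitable choice of sign, $I'$ embeds in the module $I(F)$ of \eqref{eq:socleLambda}. That module has only one irreducible submodule, and therefore $\pi\cong I'$.
\end{proof}

\subsection{The case $\fg=\mathfrak e_{6(-26)}$}

For $k\ge0$ put $\Lambda_k=-6\omega_1-k\alpha_1$, and let $\pi_k$ be the irreducible submodule of $I(F_{\Lambda_k}^*)$. Thus $\pi_0=I_0(6)$. Let $\fq$ be the parabolic subalgebra defined by the highest root $\omega_2$, chosen stable under the Cartan involution.

\begin{theorem}\label{thm:unitaryEIV}
Let $G=E_{6(-26)}$. A composition factor of some $I(F)$ is unitarizable if and only if it is trivial, or $I_0(z)$ with $\operatorname{Re}z=6$, or $\pi_k$ with $k\ge1$. Moreover $\pi_k\cong A_\fq((k-3)\omega_2)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} The only non-zero real orbit is the open one, so $t=2$. After conjugation by $L_\CC$ we have $Y=\frac12\omega_6$, and $-\rho_P(Y)=-2$. Every $\fl$-type $F_{\Lambda'}$ of $\cL$ has non-zero image in $E$. As $U$ acts trivially, this image is a quotient of the top $Y$-eigenspace. Hence $(\Lambda',\omega_6)=-4$. For $\Lambda=\sum l_i\omega_i$ this reads
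\begin{equation}\label{eq:top}
2l_1+3l_2+4l_3+6l_4+5l_5+4l_6=-12.
\end{equation}

Consider the roots $\beta=101111$, $111221$, $112321$, $122321$. The weight $\Lambda-\beta$ is $\fl$-dominant if $l_6$, $l_5$, $l_4$, $l_2$, respectively, is positive. In that case $F_{\Lambda-\beta}$ occurs in $\bar\fn\otimes F_\Lambda$, but not in $\cL$, because $(\beta,\omega_6)=1$. So it is killed by $\fn$ in $\cM(\Lambda)$, and the Casimir element gives $(\Lambda+\rho,\beta)=1$. The weight $\Lambda+\rho$ increases strictly along the four roots. Hence at most one of $l_6,l_5,l_4,l_2$ is positive, and the corresponding equation is
\begin{align*}
l_1+l_3+l_6&=-4,& l_1+l_3+2l_5&=-7,\\
l_1+2l_3+3l_4&=-9,& l_1+2l_3+2l_2&=-10,
\end{align*}
respectively. Only the second is compatible with \eqref{eq:top}, and it gives $\Lambda=-11\omega_1+2\omega_5$.

By Appendix~\ref{sec:appendix}, this weight is $w_x\rho-\rho$ for $x=\omega_2-\omega_3$. Then \eqref{eq:socleLambda} and Theorem~\ref{thm:socle} give $\alpha_3\in D(\pi)$ and $\alpha_5\notin D(\pi)$. Complex conjugation preserves $D(\pi)$ for this real form, while the contragredient exchanges $\alpha_3$ and $\alpha_5$. So $\pi$ is not Hermitian, a contradiction.

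Thus $l_2=l_4=l_5=l_6=0$. Now \eqref{eq:top} gives $\Lambda=\Lambda_k$ with $k=l_3$, and $\pi\cong\pi_k$.

\emph{Sufficiency.} Put $A_k=A_\fq((k-3)\omega_2)$ for $k\geq1$. The parameter is in the weakly fair range, so $A_k$ is unitary and the other derived functors vanish \cite{KV95}. We have $2\rho(\fu\cap\fp)=3\omega_2$. So $A_k$ contains the bottom layer $K$-type with highest weight $k\omega_2$ exactly once.

The group $F_4(\CC)$ has two orbits on the adjoint variety of $E_6$, a closed one of codimension $6$ and its complement \cite{BK94}. Both are simply connected. So there is only one non-trivial irreducible module with infinitesimal character $\rho$ and $D(\pi)\subseteq\{\alpha_2\}$. Both $A_3$ and $\pi(\rho,\{\alpha_2,011210\},0)$ are such modules, so $A_3\in\cA$.

Every $A_k$ lies in the coherent family through $A_3$. Hence its irreducible summands are unitarizable factors of modules $I(F)$, and they appear in the list already obtained. Now
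\[
\|\rho+(k-3)\omega_2\|^2=30+10k+2k^2=\|\Lambda_k+\rho\|^2,
\]
whereas the corresponding value is at most $30$ for the unitary principal series. The trivial representation has the value for $k=3$, but $A_3$ is irreducible and non-trivial. So all summands of $A_k$ are isomorphic to $\pi_k$. The $K$-type of multiplicity one shows that $A_k\cong\pi_k$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:moves}, \ref{lem:explicit} and \ref{lem:test}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
In types A and D, move the first root of $\Omega$ to $\alpha_1=e_1-e_2$. The roots that can occur together with $\alpha_1$ in an orientable set involve neither $e_1$ nor $e_2$. They lie in a standard subsystem of the same type, whose moves fix $\alpha_1$. By induction $\Omega$ can be moved to $\{\alpha_1,\alpha_3,\dots,\alpha_{2t-1}\}$, and $\gamma$ then becomes simple.

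In type E, any single simple root can be moved to $\alpha_1$, and
\[
\Pi_{\{\alpha_1\}}=\{\alpha_2,\alpha_4,\alpha_5,\alpha_6,112210\}.
\]
The moves $\alpha_1\to\alpha_3\to\alpha_4\to\alpha_5$ send the last of these roots to $011210$, $010110$ and $\alpha_2$ in turn. This proves (1). It also shows that every noncrossing pair can be moved to a pair of simple roots. Any such pair can be slid along the diagram to $\{\alpha_1,\alpha_6\}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Lemmas~\ref{lem:explicit} and \ref{lem:test}]
The singular positive roots of $\rho-z\omega$ are the roots of $\fn$ of height $z$. Counting these, and using the coordinates below, gives $|\Omega_\mu|=t$ and Lemma~\ref{lem:test}(2). An irreducible spherical module is determined by its infinitesimal character for all our groups except possibly $E_{6(-26)}$, which is treated at the end.

For complex $G$, the module $I(\mu,x,0)$ is spherical if and only if $x_1\in W_\mu x_2$. By Section~\ref{sec:noncrossing} this means that $\Omega_\mu$ is balanced. The same applies to the smaller parabolics in type A.

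Now let $G$ be real. Call $(\mu,x,\eps)$ \emph{even} if $w_x\mu-\rho+\eps\omega$ is even on all roots. For split $G$ this is the condition for a spherical vector. The weight $\rho-w_x^{-1}\rho$ is the sum of the positive roots on which $x$ is negative. So $\Omega$ is balanced exactly when $(\rho_\Omega,x_\Omega,\eps+ct)$ is even for $\Delta_\Omega$, where $\rho_\Omega$ is the half sum of $\Delta_\Omega^+$. Thus Lemma~\ref{lem:explicit} follows by applying the case $\mu=\rho$ of the computations below to $\Delta_\Omega$.

\emph{Type A.} The weight $w_x\mu$ consists of two decreasing lists, formed by the entries of $\mu$ at the letters $\sA$ and at the letters $\sB$. The triple is even if and only if consecutive entries of each list differ by odd numbers, and the first entries of the two lists differ by $a+\eps$ modulo $2$.

For $\mu=\rho$, the first condition says that all runs except the first and the last have even length. The first entries differ by the length of the first run. This gives Lemma~\ref{lem:explicit}(A).

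Next let $\mu$ have $t\geq1$ doubled values following $u$ single values. Both lists contain the doubled block. Reading outwards from the block, the first condition says that the free letters on each side come in equal pairs, except possibly the outermost one. Equivalently, $x_{\Omega_\mu}$ changes letter only after positions congruent to $u$. The first entries then differ by $u$ modulo $2$. So the triple is even if and only if $u\equiv a+\eps$ and $\Omega_\mu$ is balanced. This computation is valid for any number of letters $\sA$, which also gives Lemma~\ref{lem:test}(3).

Over $\HH$ the numbers $a,t,u$ are even, and the condition for a spherical vector is that each list splits into pairs of consecutive integers. Reading from the left, this means that $x_{\Omega_\mu}$ splits into pairs of equal letters. This is the same condition as before.

\emph{Types D and E with $t=R$.} There is only one $x$ modulo $W_\mu$, and $w_x\mu=\rho-z\omega$ with $z=Rc$ or $z=Rc+1$. The module is spherical exactly for $\eps\equiv z$.

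\emph{Type D with $t<R$.} Here $\mu_t=(2R-t,\dots,t+1,t,t,\dots,1,1,0)$. The entries of $w_x\mu_t$ are $t,t-1,\dots,-t$ together with $\sigma_j(t+j)$ for $1\le j\le2k$, in decreasing order. Evenness requires consecutive entries to differ by odd numbers, which means $\sigma_{2i-1}=\sigma_{2i}$ for all $i$. The last two entries then have odd sum, and this forces $\eps=0$.

\emph{Type E with $t=1$.} Lemma~\ref{lem:explicit} follows from type A, applied to words of length six with one letter $\sA$. We have $\mu_1=\rho-\omega_4$, and six weights satisfy $(x,\alpha_4)=1$. The extreme ones are $\omega_4-\omega_3$ and $\omega_4-\omega_2-\omega_3$. They give $w_x\mu_1=\rho-3\omega_1$ and $\rho-9\omega_1$, so they are even exactly for $\eps=1$. The other four are
\[
\omega_4+\omega_6-\omega_2-\omega_5,\quad\omega_4-\omega_2-\omega_6,\quad\omega_1+\omega_4-\omega_3-\omega_5,\quad\omega_4-\omega_1-\omega_5.
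\]
For these, $\Delta^+\cap x^\perp$ has the simple root $000011$, $000111$, $101000$, $101100$, respectively, on which $\mu_1$ equals $2$. So they are never even.

\emph{Type E with $t=0$.} Evenness requires all simple roots of $\Delta^+\cap x^\perp$ to have odd height. So $x$ cannot be non-zero on two adjacent simple roots. Among the $27$ weights this leaves
\begin{equation}\label{eq:E6list}
\omega_1,\ \ \omega_5-\omega_2,\ \ \omega_2-\omega_6,\ \ \omega_6-\omega_1,\ \ \omega_3-\omega_5,\ \ \omega_1-\omega_2,\ \ \omega_2-\omega_3,\ \ -\omega_6 .
\end{equation}
For $\omega_2-\omega_6$ and $\omega_1-\omega_2$, the path joining the two nodes gives such a simple root of height four. For the other six weights we find
\[
\begin{array}{c|c||c|c}
x&w_x\rho-\rho&x&w_x\rho-\rho\\\hline
\omega_1&0&\omega_5-\omega_2&-5\omega_1+2\omega_5\\
\omega_6-\omega_1&-8\omega_1+4\omega_6&\omega_3-\omega_5&-9\omega_1+2\omega_4\\
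-\omega_6&-12\omega_1&\omega_2-\omega_3&-11\omega_1+2\omega_5
\end{array}
\]
The left half is even for $\eps=0$ and the right half for $\eps=1$.

For $E_{6(-26)}$ the black roots are $\alpha_2,\dots,\alpha_5$. The weight $w_x\rho-\rho$ is orthogonal to them exactly when $w_x$ permutes them, which happens precisely for the three weights on the left. Such a $w_x$ induces an element of the restricted Weyl group. So in all three cases the spherical composition factor is the trivial representation.
\end{proof}

\end{document}
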